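\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[2]{\left(1\wedge\frac{#1}{#2}\right)}

\title{A short proof of the Dirichlet heat kernel estimates in convex domains
\footnotetext{2020 MS Classification: 60J65, 35K08. {\it Key words and phrases}: Dirichlet heat kernel, convex domain, Brownian bridge, Doob's transformation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Serafin's upper and lower bounds, with the exact Gaussian exponent, for the Dirichlet heat kernel of a convex $\mathcal C^{1,1}$ domain. After Doob's transformation of the Brownian bridge, the upper bound comes from one explicit supermartingale, and the lower bound reduces to the heat kernel of a ball with one argument at the centre. The upper bound turns out to hold with constant $2$ for all convex domains and all times. We also derive the two-sided estimates for Serafin's classes $\mathcal S_Q$ and $\mathcal S_R$. The sharp estimate for the ball, on which the original proof relied, is obtained as a consequence.
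\end{abstract}

\section{Introduction}
The Dirichlet heat kernel $p_D(t,x,y)$ of a domain $D\subset\R^n$ describes the flow of heat when the boundary is kept at temperature zero. It is also the transition density of Brownian motion killed on $\partial D$. It never exceeds the Gaussian kernel $p(t,x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$, and a basic question is how much smaller it is.

For bounded $\mathcal C^{1,1}$ domains and bounded times, Davies \cite{D} and Zhang \cite{Z} estimated $p_D$ from above and from below by expressions of the form
$$c_1\cut{\delta(x)\delta(y)}{t}t^{-n/2}e^{-c_2|x-y|^2/t},$$
where $\delta$ is the distance to $\partial D$. The constant $c_2$ differs in the two bounds, so they say little about $p_D/p$ when $|x-y|^2/t$ is large. The estimates of van den Berg \cite{vdB1,vdB2} have the right exponent, but not the right decay at the boundary. Ma{\l}ecki and Serafin \cite{MS} captured both for the unit ball $\B$: for $t<T$, up to constants depending on $n$ and $T$,
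\begin{equation}\label{eq:MS}
\frac{p_\B(t,x,y)}{p(t,x,y)}\approx\cut{\delta(x)\delta(y)}{t}+\cut{\delta(x)|x-y|^2}{t}\cut{\delta(y)|x-y|^2}{t}.
\end{equation}
Estimates of this precision are also known for certain Weyl chambers, where explicit formulae are available \cite{St}.

General convex domains were treated by Serafin \cite{S}. Let $m=\frac{x+y}2$, let $H_x\supset D$ be a half-space with $\delta_{H_x}(x)=\delta(x)$, and put
\begin{align*}
U(t,x,y)&=\cut{\delta(x)\delta(y)}{t}+\cut{\delta(x)\delta_{H_x}(y)}{t}\cut{\delta(y)\delta_{H_y}(x)}{t},\\
L(t,x,y)&=\cut{\delta(x)\delta(y)}{t}+\cut{\delta(x)\delta(m)}{t}\cut{\delta(y)\delta(m)}{t}.
\end{align*}
The main result of \cite{S} (Theorems 3.4 and 4.3 there) says that if $D$ is convex and $\mathcal C^{1,1}$ at scale $r$, then for $x,y\in D$ and $t<T$
\begin{align}
p_D(t,x,y)&\leq C\,U(t,x,y)\,p(t,x,y),\label{eq:main1}\\
p_D(t,x,y)&\geq c\cut{\delta(x)(\delta(m)+\sqrt t)}{t}\cut{\delta(y)(\delta(m)+\sqrt t)}{t}p(t,x,y)\label{eq:main2}\\
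&\approx c\,L(t,x,y)\,p(t,x,y),\label{eq:main3}
\end{align}
with $C,c>0$ depending on $n,r,T$.

The only proof we know of is the original one. For \eqref{eq:main1} it treats obtuse wedges $H_x\cap H_y$ by a reflection argument from \cite{MS}, and acute ones by an integral estimate which uses the smoothness of $D$. For \eqref{eq:main2} it first estimates the heat kernel of a cylinder with a hemispherical cap, through comparisons involving a torus, balls and further cylinders. That step relies on van den Berg's bound and on \eqref{eq:MS}. The proof of \eqref{eq:MS} in turn uses Zhang's theorem and delicate integral estimates for the exit distribution.

Our aim is to prove \eqref{eq:main1}--\eqref{eq:main3} without any of these results (see Theorems \ref{thm:upper} and \ref{thm:lower}). Both bounds are read off from the formula
\begin{equation}\label{eq:Doob}
\frac{p_D(t,x,y)}{p(t,x,y)}=\P\Big(x+W_s+\tfrac st\,y\in\big(1+\tfrac st\big)D\ \text{ for all }s\geq0\Big),
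\end{equation}
where $W$ is a Brownian motion. For a wedge, the right-hand side is the probability that a planar Brownian motion with constant drift never leaves a quadrant. One explicit function bounds it for every angle, and this gives \eqref{eq:main1} with $C=2$ for every convex domain and every $t>0$. For the lower bound, convexity gives $(1+\frac st)D=D+\frac stD$, and a sum of two balls is a ball. The problem thus becomes radial, and we obtain
$$\frac{p_D}{p}(t,x,y)\geq\frac{p_\B}{p}\left(\frac{t}{R\,\delta(y)},\frac{x-a}R,0\right)\qquad\text{whenever } x\in B(a,R)\subset D.$$
With one argument at the centre, $p_\B$ is estimated in a few lines. Apart from \eqref{eq:Doob}, we use only the formulae of Hunt, It\^o and Chapman--Kolmogorov and the first eigenfunction of the ball.

Several ingredients are borrowed. Formula \eqref{eq:Doob} is Doob's transformation \cite{Doob}. Its radial case, which exchanges linear barriers for Bessel processes with constant barriers for Bessel bridges, is well known; see \cite{AP,SY} and \cite[Lemma 3.1]{CP}. Enclosing $D$ in $H_x\cap H_y$, and restricting the Chapman--Kolmogorov integral to a small ball near the segment $\overline{xy}$, are ideas of \cite{MS,S}. What we believe to be new is the supermartingale in Lemma \ref{lem:wedge} and the comparison in Proposition \ref{prop:compare}.

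Section 2 fixes the notation and recalls the facts about Brownian motion that we need. The upper bound is proved in Section 3 and the lower bound in Section 4, which completes the proof of the main result. In Section 5 we use the same tools to recover the two-sided estimates of \cite[Theorems 5.4 and 5.5]{S}, as well as \eqref{eq:MS}.

\section{Preliminaries}

\subsection{Notation}
Throughout, $D\neq\R^n$ is a nonempty open convex set. Balls $B(a,R)$ and half-spaces are open, and $\B=B(0,1)$. We write $\delta_G(x)$ for the distance from $x\in\overline G$ to $\partial G$, and $\delta=\delta_D$. The function $\delta$ is $1$-Lipschitz. It is also concave on $\overline D$, being the infimum of the affine functions $\delta_H$ over half-spaces $H\supset D$.

For $x\in\overline D$, the symbol $H_x$ denotes any half-space $H\supset D$ with $\delta_H(x)=\delta(x)$, and $x'$ is the orthogonal projection of $x$ onto $\partial H_x$. Thus $x'\in\partial D$ and $|x-x'|=\delta(x)$. We always write $m=\frac{x+y}2$.

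A $\mathcal C^{1,1}$ domain has an inner and an outer tangent ball at each boundary point. It belongs to $\mathcal C^{1,1}_r$ if all these balls can be taken of radius $r$. Every bounded $\mathcal C^{1,1}$ domain belongs to some $\mathcal C^{1,1}_r$.

We say that $x\in D$ \emph{has an inner $\rho$-ball} if there is $B=B(a,R)$ with
$$x\in B\subset D,\qquad R\geq\rho,\qquad\delta_B(x)=\delta(x).$$
If $\delta(x)\geq\rho$, then $B(x,\delta(x))$ is such a ball. If $D\in\mathcal C^{1,1}_r$ and $\delta(x)<\rho\leq r$, then so is the inner ball of radius $\rho$ tangent at $x'$, because $x$ lies on its radius ending at $x'$. Hence, for $D\in\mathcal C^{1,1}_r$ and $0<\rho\leq r$, every $x\in D$ has an inner $\rho$-ball with
\begin{equation}\label{eq:inner}
R=\rho\vee\delta(x),\qquad|a-x|\leq\rho.
\end{equation}

Unless stated otherwise, the constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n$. The same applies to the positive constants $c_n$.

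\subsection{Brownian motion}
Let $W$ be the Brownian motion in $\R^n$ with transition density $p$, that is, with generator $\Delta$, started at $0$. If $\tau$ is the exit time of $x+W$ from $D$, then Hunt's formula reads
\begin{equation}\label{eq:Hunt}
p_D(t,x,y)=p(t,x,y)-\E\big[p(t-\tau,x+W_\tau,y);\,\tau<t\big].
\end{equation}
This kernel is symmetric in $x,y$ and has the semigroup property; see \cite[Chapter 2]{CZ}. We work with the ratio
$$u_D(t,x,y)=p_D(t,x,y)/p(t,x,y).$$

Up to any time $s<t$, the law of the Brownian bridge from $x$ to $y$ of duration $t$ has density $p(t-s,x+W_s,y)/p(t,x,y)$ with respect to the law of $x+W$. By optional stopping, \eqref{eq:Hunt} therefore says that $u_D(t,x,y)$ is the probability that this bridge stays in $D$. In particular $u_D\leq1$, and $u_D$ increases with $D$.

Following Doob \cite{Doob}, we realize the bridge at time $\theta t$, $0\leq\theta<1$, as
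$$(1-\theta)\big(x+W_{t\theta/(1-\theta)}\big)+\theta y.$$
Indeed, this continuous Gaussian process has mean $(1-\theta)x+\theta y$ and covariance $2t\theta(1-\theta')I$ for $\theta\leq\theta'$. Put $s=t\theta/(1-\theta)$, so that $1/(1-\theta)=1+s/t$. Dividing by $1-\theta$ gives \eqref{eq:Doob}.

\subsection{A Chapman--Kolmogorov inequality}
After division by $p(t,x,y)$, the semigroup property takes the form
\begin{equation}\label{eq:CK}
u_D(t,x,y)=\E\big[u_D(\theta t,x,Z)\,u_D((1-\theta)t,y,Z);\,Z\in D\big],\qquad0<\theta<1.
\end{equation}
Here $Z$, the position of the bridge at time $\theta t$, is Gaussian with mean $(1-\theta)x+\theta y$ and covariance $2\theta(1-\theta)tI$. As in \cite[Lemma 1]{MS}, we restrict $Z$ to a small ball.

\begin{prop}\label{prop:mid}
Let $D\in\mathcal C^{1,1}_r$, $x,y\in D$, $0<t<T$ and $\eps=1\wedge(r/\sqrt T)$. There is a ball $A\subset D\cap B(m,2\sqrt t)$ such that $\delta\geq\frac\eps4(\delta(m)+\sqrt t)$ on $A$ and
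$$u_D(t,x,y)\gtrsim\eps^n\inf_{z\in A}u_D(t/2,x,z)\,u_D(t/2,y,z).$$
\end{prop}
\begin{proof}
Put $\rho=\eps\sqrt t\leq r$. Let $B(a,R)$ be an inner $\rho$-ball of $m$ as in \eqref{eq:inner}, and let $A=B(a,\rho/2)$. For $z\in A$ we have $|z-m|<2\sqrt t$ and $\delta(z)\geq R/2\geq(\delta(m)+\rho)/4$. For $\theta=\frac12$ the density of $Z$ is $(\pi t)^{-n/2}e^{-|z-m|^2/t}$, so $\P(Z\in A)\gtrsim\eps^n$. Now apply \eqref{eq:CK}.
\end{proof}

\section{Upper bounds}
If two half-spaces are perpendicular, the events that the bridge stays in each of them are independent. The next lemma bounds the gain from correlation for an arbitrary pair of half-spaces.

\begin{lem}\label{lem:wedge}
For any half-spaces $H_1,H_2$, any $x,y\in H_1\cap H_2$ and $t>0$,
$$u_{H_1\cap H_2}(t,x,y)\leq\prod_{i=1}^2\Big(1-e^{-\delta_{H_i}(x)\delta_{H_i}(y)/t}\Big)+\frac{2\,\delta_{H_1}(x)\,\delta_{H_2}(y)}t.$$
\end{lem}
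\begin{proof}
Let $\nu_i$ be the inner unit normal of $H_i$, and put
$$\mu_i=\delta_{H_i}(y)/t>0,\qquad Y_i(s)=\delta_{H_i}(x)+\nu_i\cdot W_s+\mu_is.$$
By \eqref{eq:Doob}, $u_{H_1\cap H_2}(t,x,y)=\P(\sigma=\infty)$, where $\sigma$ is the exit time of $Y=(Y_1,Y_2)$ from $(0,\infty)^2$. The generator of $Y$ is
$$\mathcal A=\partial_1^2+\partial_2^2+2(\nu_1\cdot\nu_2)\,\partial_1\partial_2+\mu_1\partial_1+\mu_2\partial_2.$$
Consider the function
$$F(\xi_1,\xi_2)=(1-e^{-\mu_1\xi_1})(1-e^{-\mu_2\xi_2})+2\mu_2\,\xi_1e^{-\mu_1\xi_1}.$$
The operator $\partial^2+\mu\partial$ annihilates $1-e^{-\mu\xi}$ and maps $\xi e^{-\mu\xi}$ to $-\mu e^{-\mu\xi}$. Hence
$$\mathcal AF=2\mu_1\mu_2\,e^{-\mu_1\xi_1}\big((\nu_1\cdot\nu_2)\,e^{-\mu_2\xi_2}-1\big)\leq0\qquad\text{on }[0,\infty)^2.$$
On this quadrant $F\geq0$, and $F$ and $\nabla F$ are bounded. By It\^o's formula $F(Y(s\wedge\sigma))$ is a nonnegative supermartingale, so
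$$F(Y(0))\geq\E\big[F(Y(s));\,\sigma=\infty\big],\qquad s>0.$$
Both drifts are positive, so almost surely $Y_1(s),Y_2(s)\to\infty$ and $F(Y(s))\to1$ as $s\to\infty$. Thus $\P(\sigma=\infty)\leq F(Y(0))$, which implies the claim.
\end{proof}

\begin{thm}\label{thm:upper}
For every convex domain $D$, all $x,y\in D$ and all $t>0$,
$$p_D(t,x,y)\leq2\,U(t,x,y)\,p(t,x,y).$$
\end{thm}
\begin{proof}
If $\delta(x)\delta(y)\geq t$, use $u_D\leq1$. Otherwise use $u_D\leq u_{H_x\cap H_y}$, Lemma \ref{lem:wedge} with $H_1=H_x$ and $H_2=H_y$, and the inequality $1-e^{-q}\leq1\wedge q$.
\end{proof}

\section{Lower bounds}
We begin with the unit ball, with one argument at the centre. Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ in $\B$. The corresponding eigenfunction is $\varphi(z)=|z|^{1-n/2}J_{n/2-1}(\sqrt\lambda\,|z|)$. Since $\sqrt\lambda$ is the first positive zero of the Bessel function $J_{n/2-1}$ and this zero is simple, $\varphi(z)\approx1-|z|$.

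\begin{lem}\label{lem:centre}
For $z\in\B$ and $t>0$,
$$u_\B(t,z,0)\gtrsim e^{-\lambda t}\cut{1-|z|}{t}.$$
\end{lem}
\begin{proof}
For $|w|=1$ we have $p(s,w,0)=(4\pi s)^{-n/2}e^{-1/4s}$, which increases in $s$ up to $t_0=\frac1{2n}$. So for $t\leq t_0$ the term subtracted in \eqref{eq:Hunt} is at most $(4\pi t)^{-n/2}e^{-1/4t}$, and
$$u_\B(t,z,0)\geq1-e^{-(1-|z|^2)/4t}\gtrsim1\wedge\frac{1-|z|}t.$$
In particular $p_\B(t_0,\cdot,0)\gtrsim\varphi$. For $t>t_0$ the semigroup property then gives
$$p_\B(t,z,0)\gtrsim\int_\B p_\B(t-t_0,z,w)\varphi(w)\,dw=e^{-\lambda(t-t_0)}\varphi(z)\gtrsim e^{-\lambda t}(1-|z|).$$
This suffices, because $p(t,z,0)\lesssim1$ and $1/t\lesssim1$ for such $t$.
\end{proof}

Convexity transfers this estimate to $D$, however far apart $x$ and $y$ are.

\begin{prop}\label{prop:compare}
Let $D$ be convex, $x\in B(a,R)\subset D$, $y\in D$ and $t>0$. Then
\begin{equation}\label{eq:compare}
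u_D(t,x,y)\geq u_\B\left(\frac t{R\,\delta(y)},\frac{x-a}R,0\right).
\end{equation}
Consequently, if $x$ has an inner $\rho$-ball, then
\begin{equation}\label{eq:basic}
u_D(t,x,y)\gtrsim\exp\left(-\frac{\lambda t}{\rho\,\delta(y)}\right)\cut{\delta(x)\delta(y)}{t}.
\end{equation}
\end{prop}
\begin{proof}
Since $D$ is convex, for every $s\geq0$
$$\big(1+\tfrac st\big)D=D+\tfrac stD\supset B(a,R)+\tfrac stB(y,\delta(y))=B\big(a+\tfrac sty,\,R+\tfrac st\delta(y)\big).$$
By \eqref{eq:Doob}, and because $(W_{R^2s}/R)_{s\geq0}$ has the same law as $W$,
\begin{align*}
u_D(t,x,y)&\geq\P\Big(|x-a+W_s|<R+\tfrac st\,\delta(y)\ \text{ for all }s\geq0\Big)\\
&=\P\Big(\big|\tfrac{x-a}R+W_s\big|<1+\tfrac{s}{t}\,R\,\delta(y)\ \text{ for all }s\geq0\Big).
\end{align*}
By \eqref{eq:Doob} applied to $\B$, the last probability is the right-hand side of \eqref{eq:compare}. For an inner $\rho$-ball we have $1-\frac{|x-a|}R=\frac{\delta(x)}R$ and $R\geq\rho$, so Lemma \ref{lem:centre} gives \eqref{eq:basic}.
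\end{proof}

The exponential factor in \eqref{eq:basic} is harmless when $\rho$ and $\delta(y)$ are at least of order $\sqrt t$. Splitting the bridge at time $t/2$ puts us in that situation.

\begin{thm}\label{thm:lower}
Let $D\in\mathcal C^{1,1}_r$ be convex and $T>0$. There is $c=c(n,r,T)>0$ such that for $x,y\in D$ and $0<t<T$
\begin{align*}
p_D(t,x,y)&\geq c\cut{\delta(x)(\delta(m)+\sqrt t)}{t}\cut{\delta(y)(\delta(m)+\sqrt t)}{t}p(t,x,y)\\
&\approx c\,L(t,x,y)\,p(t,x,y).
\end{align*}
One may take $c=c_n\eps^{n+2}e^{-4\lambda/\eps^2}$, where $\eps=1\wedge(r/\sqrt T)$.
\end{thm}
\begin{proof}
Let $A$ be the ball from Proposition \ref{prop:mid} and let $z\in A$. Then $\delta(z)\geq\frac\eps4(\delta(m)+\sqrt t)$ and $r\geq\eps\sqrt t$, so $r\delta(z)\geq\eps^2t/4$. The point $x$ has an inner $r$-ball, and \eqref{eq:basic} gives
$$u_D(t/2,x,z)\gtrsim\eps\,e^{-2\lambda/\eps^2}\cut{\delta(x)(\delta(m)+\sqrt t)}{t}.$$
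The same holds with $y$ in place of $x$, and Proposition \ref{prop:mid} yields the inequality.

It remains to compare the two expressions. Let $\alpha,\beta,\gamma$ be $\delta(x),\delta(y),\delta(m)$ divided by $\sqrt t$, so that $\alpha+\beta\leq2\gamma$ by concavity. We have to show that
$$\big(1\wedge\alpha(\gamma+1)\big)\big(1\wedge\beta(\gamma+1)\big)\approx(1\wedge\alpha\beta)+(1\wedge\alpha\gamma)(1\wedge\beta\gamma).$$
If $\gamma\leq1$, then $\alpha,\beta\leq2$ and both sides are comparable to $\alpha\beta$. If $\gamma>1$, both sides are comparable to $(1\wedge\alpha\gamma)(1\wedge\beta\gamma)$, since this product equals $\min\{1,\alpha\gamma,\beta\gamma,\alpha\beta\gamma^2\}\geq\frac12(1\wedge\alpha\beta)$.
\end{proof}

\section{Two-sided estimates}

\subsection{General results}
In this subsection $n\geq2$ and $D$ is a $\mathcal C^{1,1}$ domain which is strictly convex, that is, $\partial D$ contains no segment. For $w\in\partial D$ the half-space $H_w$ is unique, and $H_x=H_{x'}$ for $x\in D$.

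We recall the two classes introduced in \cite{S}. Put $q_w(v)=\delta(v)/\delta_{H_w}(v)\leq1$. For distinct $w,z\in\partial D$ let
$$f(w,z)=\begin{cases}q_w\left(\frac{w+z}2\right)&\text{if }\delta\left(\frac{w+z}2\right)\leq1,\\[3pt]
\sup\{q_w(v):v\in\overline{wz},\ \delta(v)>1\}&\text{otherwise.}\end{cases}$$
With infima taken over all such pairs, set
$$Q_D=\inf q_w\left(\tfrac{w+z}2\right),\qquad R_D=\inf f(w,z).$$
Then $D\in\mathcal S_Q$ means that $Q_D>0$, and $D\in\mathcal S_R$ means that $R_D>0$ and $D\in\mathcal C^{1,1}_r$ for some $r>0$.

As in \cite[Section 5]{S}, we improve the lower bound by splitting the bridge at a time other than $t/2$. One lemma serves for both classes.

\begin{lem}\label{lem:split}
Let $\eps,\theta\in(0,1]$, $x,y\in D$ and $v=(1-\theta)x+\theta y$. Suppose that $x$ has an inner $\eps\sqrt t$-ball and that $\delta(v),\delta(y)\geq\eps\sqrt t$. Then, with $c(n,\eps)>0$,
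$$u_D(t,x,y)\geq c(n,\eps)\cut{\delta(x)\delta(v)}{\theta t}.$$
\end{lem}
\begin{proof}
Here constants depend on $n$ and $\eps$. For $\theta=1$ use \eqref{eq:basic}. For $\theta<1$, the vector $Z$ in \eqref{eq:CK} has mean $v$ and independent coordinates of variance at most $t/2$, so $\P(|Z-v|<\eps\sqrt t/2)\gtrsim1$. On this event $Z\in D$ and $\delta(Z)\geq\delta(v)/2\geq\eps\sqrt t/2$. Both $x$ and $y$ have inner $\eps\sqrt t$-balls, so \eqref{eq:basic} gives
$$u_D(\theta t,x,Z)\gtrsim1\wedge\frac{\delta(x)\delta(v)}{\theta t},\qquad u_D((1-\theta)t,y,Z)\gtrsim1.$$
Now apply \eqref{eq:CK}.
\end{proof}

The following geometric facts are essentially \cite[Lemma 5.2]{S}. We include a proof, whose first part follows that paper.

\begin{lem}\label{lem:Q}
If $D\in\mathcal S_Q$, then $\delta_{H_x}(y)\leq6\,\delta(m)/Q_D$ for all $x,y\in D$, and $D$ is bounded.
\end{lem}
\begin{proof}
Let $m'=\frac{x'+y'}2$. By concavity $|m-m'|\leq\frac12(\delta(x)+\delta(y))\leq\delta(m)$. Hence $Q_D\,\delta_{H_x}(m')\leq\delta(m')\leq2\delta(m)$, the first inequality being trivial if $x'=y'$. Therefore
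$$\delta_{H_x}(y)\leq2\delta_{H_x}(m)\leq2\delta_{H_x}(m')+2\delta(m)\leq6\,\delta(m)/Q_D.$$

Suppose that $D$ is unbounded. Then so is $\partial D$, since $n\geq2$ and $D\neq\R^n$ is convex. Place the origin on $\partial D$ and let $\nu$ be the inner unit normal there. Choose $z_k\in\partial D$ with $|z_k|\to\infty$ and $e_k=z_k/|z_k|\to e$. The ray $\{he:h\geq0\}$ lies in $\overline D$, so $e\cdot\nu>0$ by strict convexity. For $0<h\leq|z_k|/2$, concavity gives
$$\delta(he_k)\geq\frac{2h}{|z_k|}\,\delta(z_k/2)\geq Q_D\,h\,e_k\cdot\nu.$$
In the limit, $\delta(he)\geq Q_D\,h\,e\cdot\nu$ for all $h>0$. Taking $h=|z_k|$ and using $z_k\in\partial D$, we get $|e-e_k|\geq Q_D\,e\cdot\nu$ for every $k$. This contradicts $e_k\to e$.
\end{proof}

\begin{thm}\label{thm:Q}
Let $T>0$. Then $D\in\mathcal S_Q$ if and only if
$$p_D(t,x,y)\approx L(t,x,y)\,p(t,x,y),\qquad x,y\in D,\quad0<t<T,$$
with constants depending on $D$ and $T$. In that case the same estimate holds with $U$ in place of $L$.
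\end{thm}
\begin{proof}
If $D\in\mathcal S_Q$, then Lemma \ref{lem:Q} shows that $D\in\mathcal C^{1,1}_r$ for some $r$ and that $U\leq36\,Q_D^{-2}L$. Theorems \ref{thm:upper} and \ref{thm:lower} give $L\lesssim u_D\leq2U\lesssim L$, with constants depending on $n,r,T,Q_D$.

Conversely, assume that $u_D\leq CL$ for $t<T$. Take distinct $w,z\in\partial D$, and put $y=\frac{w+z}2\in D$ and $h=\delta_{H_w}(y)$. Let $B(w+\rho\nu,\rho)$, $|\nu|=1$, be an inner tangent ball at $w$. The distance from $(1-\theta)w+\theta y$ to its centre is $\rho-\theta h+O(\theta^2)$. We may thus fix $\theta\in(0,1)$ with $\delta((1-\theta)w+\theta y)>\theta h/2$, and then $t<T$ with $\sqrt t\leq\min\{\rho,\theta h/2,\delta(y)\}$.

For small $\eta>0$ the point $x=w+\eta\nu$ has an inner $\rho$-ball, $\delta(x)=\eta$, and $\delta((1-\theta)x+\theta y)>\theta h/2$. Lemma \ref{lem:split} with $\eps=1$ gives
$$c_n\cut{\eta h}{2t}\leq u_D(t,x,y)\leq CL(t,x,y)\leq\frac{C\eta}t\Big(\delta(y)+\delta\big(\tfrac{x+y}2\big)\Big).$$
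Since $y=\frac23\cdot\frac{w+y}2+\frac13z$, concavity gives $\delta(\frac{w+y}2)\leq\frac32\delta(y)$. Dividing by $\eta$ and letting $\eta\to0$, we obtain $c_nh\leq5C\delta(y)$. Hence $Q_D\geq c_n/(5C)$.
\end{proof}

For the class $\mathcal S_R$ we need to find a suitable $\theta$ for Lemma \ref{lem:split}.

\begin{lem}\label{lem:R}
Let $D\in\mathcal S_R$, $\kappa=R_D/2$ and $x,z\in D$. There is $\theta\in(0,1]$ such that $v=(1-\theta)x+\theta z$ satisfies
$$2\delta(v)\geq\kappa\,\theta\,\delta_{H_x}(z)\qquad\text{and}\qquad2\delta(v)\geq1\wedge\tfrac\kappa2\delta(z).$$
\end{lem}
\begin{proof}
Place the origin at $x'$, so that $\ell=\delta_{H_x}$ is linear. Take a line through $z$ parallel to $\partial H_x$. It leaves $D$ in both directions, since otherwise, by convexity, a parallel ray from $0$ would lie in $\overline D\cap\partial H_x\subset\partial D$. Thus $z\in\overline{z_1z_2}$ with $z_i\in\partial D$ and $\ell(z_i)=\ell(z)\geq\delta(z)$.

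Since $\delta$ is concave, the set
$$G=\big\{\xi\in D:\ \delta(\xi)\geq\kappa\,\ell(\xi),\ \ \delta(\xi)\geq1\wedge\tfrac\kappa2\delta(z)\big\}$$
is convex. It meets each segment $\overline{0z_i}$, because $f(0,z_i)>\kappa$. Indeed, if $\delta(z_i/2)\leq1$, then $z_i/2\in G$; otherwise the segment contains a point with $\delta>1$ and $q_0>\kappa$. A segment joining these two sides of the triangle $0z_1z_2$ crosses $\overline{0z}$, so $\theta z\in G$ for some $\theta\in(0,1]$. Finally, $|v-\theta z|=(1-\theta)\delta(x)\leq\delta(v)$ by concavity, and hence $2\delta(v)\geq\delta(\theta z)$.
\end{proof}

\begin{thm}\label{thm:R}
If $D\in\mathcal S_R$ and $T>0$, then
$$p_D(t,x,y)\approx U(t,x,y)\,p(t,x,y),\qquad x,y\in D,\quad0<t<T,$$
with constants depending on $n,r,T$ and $R_D$.
\end{thm}
\begin{proof}
All constants below depend on these four parameters. By Theorems \ref{thm:upper} and \ref{thm:lower}, it suffices to bound $u_D$ from below by the second summand of $U$.

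Let $z$ belong to the ball $A$ of Proposition \ref{prop:mid}, and take $v$ from Lemma \ref{lem:R}. Each of $r$, $\delta(z)$ and $\delta(v)$ is $\gtrsim\sqrt t$, so Lemma \ref{lem:split} applies at time $t/2$ and gives
$$u_D(t/2,x,z)\gtrsim1\wedge\frac{\delta(x)\delta_{H_x}(z)}t.$$
Moreover, $\delta_{H_x}(z)\geq\delta(z)\gtrsim\sqrt t$, so
$$\delta_{H_x}(y)\leq2\delta_{H_x}(m)\leq2\delta_{H_x}(z)+4\sqrt t\lesssim\delta_{H_x}(z).$$
The same holds with $x$ and $y$ interchanged, and Proposition \ref{prop:mid} finishes the proof.
\end{proof}

\subsection{An example}
We finish by deriving \eqref{eq:MS}, allowing constants to depend on $n$ and $T$. If $|w|=|z|=1$ and $v=\frac{w+z}2$, then
$$\delta_{H_w}(v)=1-w\cdot v=1-|v|^2\leq2\delta_\B(v).$$
So $Q_\B\geq\frac12$, and $u_\B\approx L$ by Theorem \ref{thm:Q}. This also holds for $n=1$: the first part of the proof of Lemma \ref{lem:Q} applies to any interval or half-line with $1$ in place of $Q_D$, and gives $U\lesssim L$.

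The parallelogram law yields $\delta(m)\approx\delta(x)+\delta(y)+|x-y|^2$. If $|x-y|^2\geq\delta(x)+\delta(y)$, then $L$ is comparable term by term to the right-hand side of \eqref{eq:MS}. Otherwise $\delta(m)$ and $|x-y|^2$ are both $\lesssim\delta(x)\vee\delta(y)$, and each of the two expressions is comparable to its first summand. This proves \eqref{eq:MS}.

Further members of $\mathcal S_Q$ and $\mathcal S_R$, and a domain for which neither \eqref{eq:main1} nor \eqref{eq:main2} is sharp, are exhibited in \cite[Section 5.2]{S}. We neither use nor reprove those examples.

\end{document}
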